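\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\odd}{\mathrm{odd}}

\title[Zero-cycles of odd order]{Zero-cycles of odd order on rational surfaces\\
(A tangent process for Coray's descent)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\it R\'esum\'e.}
Consid\'erons les classes d'ordre impair dans le groupe de Chow des z\'ero-cycles
d'une surface g\'eom\'etriquement rationnelle $X$, en caract\'eristique nulle.

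(a) Si $O$ est un point rationnel, chacune s'\'ecrit $z-2O$ avec $z$ effectif de
degr\'e~$2$. La borne $2$ est optimale.

(b) Sans hypoth\`ese sur les points rationnels, chacune est diff\'erence de deux cycles
effectifs de degr\'e au plus $4$.

\medskip

{\it Summary.}
Consider the classes of odd order in the Chow group of zero-cycles of a geometrically
rational surface $X$ in characteristic zero.

(a) If $O$ is a rational point, each of them is of the form $z-2O$ with $z$ effective of
degree~$2$. The bound $2$ is optimal.

(b) With no assumption on rational points, each of them is a difference of two effective
cycles of degree at most $4$.

The proof replaces a cycle by a subscheme of twice the length, whose tangent directions
are found by linear algebra. This crosses the degrees at which the descents of Coray,
Colliot-Th\'el\`ene and Voisin stop.

\section{Introduction}

Let $k$ be a field of characteristic zero and $X$ a smooth, projective, geometrically
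connected $k$-variety. We write $CH_0(X)$ for the group of zero-cycles modulo rational
equivalence and $A_0(X)$ for its subgroup of degree zero. A class is {\it effective} if
it contains a cycle with nonnegative coefficients.

On a curve of genus $g$ with a rational point $O$, the class $\alpha+gO$ is effective for
every $\alpha\in A_0$. What takes the place of $g$ on a geometrically rational surface?
Building on Coray's work on cubic surfaces \cite{C} and on their joint work on conic
bundles \cite{CTC}, Colliot-Th\'el\`ene \cite[Th\'eor\`eme~B]{CT} showed that such an integer
exists, and that one may take
$$\max\bigl(904,\ \lfloor 3-K_X^2/2\rfloor\bigr).$$
For del Pezzo surfaces of degrees $3$, $2$ and $1$, Voisin \cite{V} obtained the bounds
$18$, $13$ and $15$, without assuming that there is a rational point. No bound is valid
for all rational surfaces at once (Remark~\ref{real}).

The group $A_0(X)$ of such a surface is a torsion group. It is the direct sum of its
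$2$-primary part and of the subgroup $A_0(X)_{\odd}$ of classes of odd order. We show that
on the second summand every rational surface behaves like a curve of genus at most $2$.

\medskip

{\bf Theorem A} (Theorem \ref{main}(a))
{\it Let $X$ be a smooth, projective, geometrically rational surface over a field $k$ of
characteristic zero, and let $O\in X(k)$. For every $\alpha\in A_0(X)_{\odd}$, the class
$\alpha+2O$ is effective.}

\medskip

{\bf Theorem B} (Theorem \ref{main}(b) and (c))
{\it Let $X$ be a smooth, projective, geometrically rational surface over a field of
characteristic zero, with $A_0(X)_{\odd}\neq0$. There is an effective cycle $z_0$ of degree
at most $4$ such that $\alpha+z_0$ is effective for every $\alpha\in A_0(X)_{\odd}$. On a smooth
cubic surface one may take for $z_0$ the intersection with a line.}

\medskip

{\bf Theorem C} (Theorem \ref{sharp})
{\it In Theorem A, one cannot replace $2O$ by $O$.}

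\medskip

The last section of \cite{CT} asks, after Q.~Ma, whether a cubic surface without rational
points has closed points of degree $3$ that are not cut out by a line. Voisin \cite{V}
showed that it does. By Theorem~B, there are enough points of degree $3$ to represent every
class of odd order.

These results stop short of the two main open problems around \cite{CT}: the
Cassels--Swinnerton-Dyer conjecture for cubic hypersurfaces of dimension at least $3$, and
the density of rational points on del Pezzo surfaces of degree~$1$. Neither is settled here.
A smaller question also remains: can $2O$ be replaced by $O$ on del Pezzo surfaces of
degree~$2$?

\medskip

The method has three sources. From \cite{CT} comes the use of large fields to put cycles in
general position. From \cite{V} comes the use of rank $2$ vector bundles to prove that a
cycle is effective. The third is the proof by Alexeev and Schreieder \cite{AS} of the
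Cassels--Swinnerton-Dyer conjecture for cubic surfaces. They thicken a point of degree $4$
to a subscheme of length $8$ lying on a net of quadrics. Their construction is the case
$\delta=3$, $d=4$, $m=2$ of Proposition~\ref{tangent} below. The passage from double points to
subschemes of length $2$ is also familiar in interpolation theory, as Chandler's curvilinear
lemma (see \cite{Ch}).

The observation of this paper is that the thickening exists in every degree, and that the
resulting bundle is never far from semistable. One can therefore add auxiliary points,
double the cycle, and arrive in a degree lower than the initial one. Each step multiplies the
class by $2$, which does no harm on $A_0(X)_{\odd}$.

\medskip

In \S\ref{sec:large} we collect the statements on general position and specialization.

In \S\ref{sec:tangent} we set up the tangent process.

In \S\ref{sec:dP} we run it on del Pezzo surfaces of degrees $3$, $2$ and $1$.

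In \S\ref{sec:all} we deduce Theorems A and B.

In \S\ref{sec:sharp}, which can be read on its own, we prove Theorem C.

We take for granted the theory of del Pezzo surfaces \cite{M} and the classification of
minimal rational surfaces \cite{I}.

\section{Large fields and general position}\label{sec:large}

A field $F$ is {\it large} if the $F$-points of an integral $F$-variety are dense as soon as
one of them is smooth. The field $k((t))$ is large. The two lemmas below are those of
\cite[\S2]{CT}.

\begin{lemma}\label{move}
Let $F$ be a large field of characteristic zero and $X$ a smooth, projective, geometrically
rational $F$-surface. Let $z_1,\dots,z_r$ be effective cycles of degrees $d_1,\dots,d_r$. Every
nonempty open subset of $\prod_i\Sym^{d_i}X$ contains an $F$-point $(z_1',\dots,z_r')$ with
$z_i'$ rationally equivalent to $z_i$ for all $i$.
\end{lemma}

\begin{proof}
The addition maps between symmetric powers are surjective, so it is enough to treat one closed
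point $P$, of degree $d$ and residue field $L$. It defines an $F$-point of the Weil restriction
$W=R_{L/F}(X_L)$, which is smooth, projective and rationally connected. By Koll\'ar's theorem
\cite[Theorem~1.4 and Corollary~1.5]{K}, in the form \cite[Th\'eor\`eme~2.2]{CT}, the
$R$-equivalence class of this point is Zariski dense in $W$. The trace map $W\to\Sym^dX$ is
surjective and sends $R$-equivalent points to rationally equivalent cycles.
\end{proof}

\begin{lemma}\label{special}
Let $X$ be a smooth projective $k$-variety. A class in $CH_0(X)$ that becomes effective over
$k((t))$ is effective.
\end{lemma}

\begin{proof}
The specialization map $CH_0(X_{k((t))})\to CH_0(X)$ of \cite[\S20.3]{F} is a left inverse of
base change, and it preserves effectivity.
\end{proof}

\section{The tangent process}\label{sec:tangent}

In this section and the next, $X$ is a del Pezzo surface of degree $\delta\le3$ and Picard
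rank $1$ over $k$. Put $H=-K_X$ and $\OO(m)=\OO_X(mH)$. Since $\delta$ is squarefree, we have
$\Pic(X)=\Z H$. The same holds over $k((t))$. We set
$$h=H^2\in CH_0(X),\qquad p(m)=h^0(X,\OO(m))=1+\delta\,\frac{m(m+1)}2\quad(m\ge0).$$
The class $h$ is effective of degree $\delta$.

\subsection{Doubling by means of a vector bundle}

\begin{prop}\label{tangent}
Let $z$ and $w$ be effective classes of degrees $d$ and $s$, where $w$ may be zero. Let
$1\le l\le m+1$ be integers with $l\equiv m+1 \pmod 2$. Put
$$\gamma=2z+w-\frac{(m+1)^2-l^2}{4}\,h .$$
Assume that
$$3d+s>p(m)\qquad\text{and}\qquad \deg\gamma\le p(l).$$
Then $\gamma$ is effective.
\end{prop}

\begin{proof}
By Lemma~\ref{special} we may assume that $k$ is large. By Lemma~\ref{move} we may represent
$z$ and $w$ by disjoint reduced subschemes with the following property:
\begin{equation}\label{general}
\text{for $b\ge1$, a curve in $|bH|$ contains at most $p(b)-1$ geometric points of $z\cup w$.}
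\end{equation}

{\it The subscheme.} Let $\Sigma\subset X$ be defined by $\II_z^2\II_w$. Its length is
$3d+s>p(m)$. So there is a nonzero $k$-linear form $\xi$ on $H^0(\OO_\Sigma(m))$ that vanishes
on the image of $H^0(X,\OO(m))$. The dual of $H^0(\OO_\Sigma(m))$ is an $\OO_\Sigma$-module. Let
$Z\subset\Sigma$ be the subscheme defined by the annihilator of $\xi$.

At a geometric point $x$ of $z$, in a local trivialization, the component of $\xi$ is
$$f\longmapsto a\,f(x)+df_x(v),$$
with $a$ a scalar and $v$ a tangent vector. If $v\ne0$, then $Z$ is, at $x$, the subscheme of
length $2$ with direction $v$. If $v=0$, then $Z$ has length at most $1$ at $x$. Hence $Z$ is a
nonempty local complete intersection, its associated cycle satisfies
\begin{equation}\label{smaller}
[Z]\le 2z+w,
\end{equation}
and $\xi$ generates the $\OO_Z$-module $H^0(\OO_Z(m))^*$.

\medskip

{\it The bundle.} We have $H^1(X,\OO(m))=0$ and $K_X=-H$. By Serre duality, $\xi$ is an
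element of
$$H^1(X,\II_Z(m))^*=\operatorname{Ext}^1(\II_Z(m+1),\OO_X).$$
It generates the corresponding local Ext sheaf. In the extension
\begin{equation}\label{serre}
0\longrightarrow\OO_X\longrightarrow V\longrightarrow\II_Z(m+1)\longrightarrow0
\end{equation}
the sheaf $V$ is therefore locally free of rank $2$ (Serre's construction, \cite[\S5.1]{HL}).
For $j\equiv m+1\pmod2$, let $V_j$ be the twist of $V$ with determinant $\OO(j)$. In $CH_0(X)$,
\begin{equation}\label{c2}
c_2(V_j)=[Z]-\frac{(m+1)^2-j^2}{4}\,h .
\end{equation}

Let $j_0\le m+1$ be the least $j$ such that $V_j$ has a nonzero section. Since $\Pic(X)=\Z H$,
a nonzero section of $V_{j_0}$ vanishes on no divisor. So $c_2(V_{j_0})$ is effective.

\medskip

{\it We claim that $j_0\ge-1$.} We may assume $j_0<m+1$. Put $b=(m+1+j_0)/2$. The twist of
\eqref{serre} with middle term $V_{j_0}$ has a negative line bundle on the left and $\II_Z(b)$
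on the right. Hence $\II_Z(b)$ has a nonzero section, and $b\ge1$ because $Z$ is nonempty.
As $Z$ has length at most $2$ at each geometric point, \eqref{general} gives
$$\deg Z\le 2\,(p(b)-1)=\delta\,b\,(b+1).$$
On the other hand $\deg c_2(V_{j_0})\ge0$, which by \eqref{c2} reads
$$\deg Z\ge\delta\,b\,(m+1-b).$$
Thus $m\le 2b$, that is, $j_0\ge-1$.

\medskip

{\it Conclusion.} By \eqref{smaller} and \eqref{c2}, the class $\gamma-c_2(V_l)$ is effective.
The Riemann--Roch theorem gives
$$\chi(V_l)=p(l)+1-\deg c_2(V_l)\ \ge\ p(l)+1-\deg\gamma\ \ge\ 1 .$$
The space $H^2(V_l)$ is dual to $H^0(V_{-l-2})$, which is zero by the claim. So $V_l$ has a
nonzero section, and $-1\le j_0\le l$. It follows that
$$c_2(V_l)=c_2(V_{j_0})+\frac{l^2-j_0^2}{4}\,h$$
is effective. Hence so is $\gamma$.
\end{proof}

\subsection{Two steps on curves}

The next two steps are of the kind used in \cite{C} and \cite{CT}.

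\begin{lemma}\label{curve}
Let $\delta=2$ or $3$. If $z$ is effective of degree $3\delta$, then $2z-4h$ is effective.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. The system $|2H|$ is very ample of dimension $3\delta$. A
general set of $3\delta$ points lies on a unique member of it, and that member is general, hence
smooth and geometrically connected (see \cite[Proposition~2.8]{CT}). By Lemma~\ref{move} we may
assume that $z$ lies on such a curve $\Gamma$, defined over $k$. The genus of $\Gamma$ is
$\delta+1$. The divisor class $2z-2H|_\Gamma$ has degree $2\delta\ge\delta+1$, so it is effective.
Its image in $CH_0(X)$ is $2z-4h$.
\end{proof}

\begin{lemma}\label{twisted}
Let $\delta=3$. If $z$ is effective of degree $6$, then $3h-z$ is effective.
\end{lemma}

\begin{proof}
As before, we may assume that the six geometric points of $z$ are in linearly general position
in $\PP^3$. They lie on a unique twisted cubic $\Gamma$, which is defined over $k$. Since
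$\Pic(X)=\Z H$, a $k$-curve of degree $3$ on $X$ is plane, so $\Gamma\not\subset X$. The
intersection cycle of $\Gamma$ and $X$ has class $3h$ and contains $z$.
\end{proof}

\section{Del Pezzo surfaces of degree at most 3}\label{sec:dP}

We keep the notation of \S\ref{sec:tangent}. The descent starts from the following result,
which is contained in the corollaries stated in the introduction of \cite{V}.

\begin{thm}[Voisin]\label{voisin}
On a del Pezzo surface of degree $3$, $2$ or $1$ over a field of characteristic zero, every class
of zero-cycles of degree at least $18$, $13$ or $15$, respectively, is effective.
\end{thm}

\subsection{Degrees 3 and 2}

\begin{prop}\label{deg23}
Let $\alpha\in A_0(X)$. If $\delta=2$, then $8\alpha+2h$ is effective. If $\delta=3$, then
$-8\alpha+h$ is effective.
\end{prop}

\begin{proof}
By Theorem~\ref{voisin}, the class $\alpha+7h$ is effective.

Apply Proposition~\ref{tangent} with $z=\alpha+7h$, $w=h$, $m=6$ and $l=3$. Here
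$\gamma=2\alpha+5h$, and the two inequalities are
$$22\delta>1+21\delta,\qquad 5\delta\le1+6\delta .$$
They hold because $\delta\ge2$. So $2\alpha+5h$ is effective.

Apply it again with $z=2\alpha+5h$, $w=h$, $m=5$ and $l=2$. Here $\gamma=4\alpha+3h$, and the
inequalities are
$$16\delta>1+15\delta,\qquad 3\delta\le1+3\delta .$$
So $4\alpha+3h$ is effective.

By Lemma~\ref{curve}, the class $8\alpha+2h$ is effective. For $\delta=3$, Lemma~\ref{twisted}
then shows that $-8\alpha+h$ is effective.
\end{proof}

\subsection{Degree 1}

\begin{prop}\label{deg1}
Let $\delta=1$ and $\alpha\in A_0(X)$. Then $64\alpha+2h$ is effective.
\end{prop}

\begin{proof}
By Theorem~\ref{voisin}, the class $\alpha+16h$ is effective. Apply Proposition~\ref{tangent} six
times, with $w=0$ and the following data.
$$
\begin{array}{r|ccc|cc|r}
z & 3d & m & p(m) & l & p(l) & \gamma\\ \hline
\alpha+16h   & 48 & 9 & 46 & 4 & 11 & 2\alpha+11h\\
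2\alpha+11h  & 33 & 7 & 29 & 4 & 11 & 4\alpha+10h\\
4\alpha+10h  & 30 & 7 & 29 & 4 & 11 & 8\alpha+8h\\
8\alpha+8h   & 24 & 6 & 22 & 3 & 7  & 16\alpha+6h\\
16\alpha+6h  & 18 & 5 & 16 & 2 & 4  & 32\alpha+4h\\
32\alpha+4h  & 12 & 4 & 11 & 1 & 2  & 64\alpha+2h
\end{array}
$$
In each row we have $3d>p(m)$ and $\deg\gamma\le p(l)$.
\end{proof}

Multiplication by $\pm2^j$ is a bijection of $A_0(X)_{\odd}$. Propositions~\ref{deg23} and
\ref{deg1} therefore give the following.

\begin{thm}\label{nopoint}
Let $\alpha\in A_0(X)_{\odd}$. If $\delta=1$ or $2$, then $\alpha+2h$ is effective. If $\delta=3$,
then $\alpha+h$ is effective.
\end{thm}

\subsection{Surfaces with a rational point}

\begin{thm}\label{point}
Let $O\in X(k)$ and $\alpha\in A_0(X)_{\odd}$. Then $\alpha+2O$ is effective.
\end{thm}

\begin{proof}
It is enough to find $j$ such that $2^j\beta+2O$ is effective for every $\beta\in A_0(X)_{\odd}$.
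In each of the three cases, the class $z$ we start from is effective by Theorem~\ref{nopoint}.

Let $\delta=3$. Apply Proposition~\ref{tangent} with $z=\beta+h+O$, $w=0$, $m=2$ and $l=1$. The
inequalities are $12>10$ and $2\le4$, and $\gamma=2\beta+2O$.

Let $\delta=1$. Take $z=\beta+3h+O$, $w=0$, $m=4$ and $l=1$. The inequalities are $12>11$ and
$2\le2$, and again $\gamma=2\beta+2O$.

Let $\delta=2$, and let $O'$ be the image of $O$ under the Geiser involution. The cycle $O+O'$ is
a fibre of the anticanonical double cover of $\PP^2$, so its class is $h$. Take $z=\beta+3h+O$,
$w=O'$, $m=4$ and $l=1$. The inequalities are $22>21$ and $3\le3$, and
$$\gamma=2\beta+2O+O'=2\beta+h+O .$$
Now take $z=2\beta+h+O$, $w=0$, $m=2$ and $l=1$. The inequalities are $9>7$ and $2\le3$, and
$\gamma=4\beta+2O$.
\end{proof}

\section{Geometrically rational surfaces}\label{sec:all}

The following lemma is well known.

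\begin{lemma}\label{vanish}
If $X$ is a conic bundle over a smooth conic, or a del Pezzo surface of degree at least $4$, then
$A_0(X)_{\odd}=0$.
\end{lemma}

\begin{proof}
By restriction and corestriction, we may replace $k$ by a tower of quadratic extensions. We may
also replace $X$ by a birationally equivalent smooth projective surface.

For a conic bundle, we may thus assume that the base is $\PP^1$ and that all fibres are reduced
plane conics. On such a conic, a zero-cycle of degree zero is rationally equivalent to zero.
There is a smooth projective curve $D$ with a morphism $D\to X$ such that $D\to\PP^1$ has degree
$e\le2$. For a closed point $x\in X$, the cycle $ex$ is then equivalent to the cycle obtained by
pushing $x$ to $\PP^1$, pulling it back to $D$ and pushing it to $X$. So multiplication by $e$ on
$A_0(X)$ factors through $A_0(\PP^1)=0$.

Let $X\subset\PP^4$ be a del Pezzo surface of degree $4$. Over a tower of quadratic extensions, a
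smooth quadric containing $X$ contains a general line, and this line meets $X$ in two rational
points. Blowing up one of them gives a cubic surface with a line, hence a conic bundle.

A del Pezzo surface of degree $5$ or $7$ is $k$-rational. One of degree $8$ becomes rational over
a tower of quadratic extensions. One of degree $6$ becomes, over an extension of degree at most
$2$, a blow-up of a Severi--Brauer surface. Finally, $A_0$ of a Severi--Brauer variety is zero,
by a theorem of Panin (see \cite{CM}).
\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth, projective, geometrically rational surface over a field $k$ of characteristic
zero.

(a) If $O\in X(k)$, then $\alpha+2O$ is effective for every $\alpha\in A_0(X)_{\odd}$.

(b) If $A_0(X)_{\odd}\ne0$, there is an effective cycle $z_0$ of degree at most $4$ such that
$\alpha+z_0$ is effective for every $\alpha\in A_0(X)_{\odd}$.

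(c) If $X$ is a smooth cubic surface, then $\alpha+h$ is effective for every
$\alpha\in A_0(X)_{\odd}$, where $h$ is the class cut out by a line.
\end{thm}

\begin{proof}
Let $X\to Y$ be a birational morphism to a $k$-minimal surface. It is a sequence of blow-ups of
closed points. It induces an isomorphism $CH_0(X)\to CH_0(Y)$, and every closed point of $Y$ lifts
to a point of $X$ with the same residue field. So effective classes correspond to each other, and
for (a) and (b) we may assume that $X$ is minimal.

By \cite{I}, the surface $X$ is then a conic bundle over a smooth conic or a del Pezzo surface of
Picard rank $1$. In view of Lemma~\ref{vanish}, only del Pezzo surfaces of Picard rank $1$ and
degree at most $3$ remain. For these, (a) is Theorem~\ref{point} and (b) is Theorem~\ref{nopoint}.

A cubic surface of Picard rank at least $2$ is a conic bundle or a blow-up of a del Pezzo surface
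of degree at least $4$. So (c) follows from Lemma~\ref{vanish} and Theorem~\ref{nopoint}.
\end{proof}

\begin{rmk}\label{real}
The prime $2$ has to be excluded. Let $X$ be a real conic bundle over $\PP^1$ whose real locus has
$r$ connected components, and choose a point $P_i$ in each. The parity of the part of a zero-cycle
lying in a given component depends only on its class \cite{CTI}. Hence $\sum_i(P_i-P_1)+dP_1$ is not
effective for $d<r-1$. The number $r$ can be arbitrarily large.
\end{rmk}

\section{A del Pezzo surface of degree 1 where one point is not enough}\label{sec:sharp}

Let $C\subset\PP(1,1,3)$ be the complex curve of genus $2$ given by $y^2=u^6+v^6$. Let
$\kappa=\C(C\times C)$, and let $p_1,p_2\in C(\kappa)$ be the two projections. Over $K=\kappa((t))$,
consider the del Pezzo surface of degree $1$
$$X:\quad y^2=tx^3+u^6+v^6\qquad\text{in }\PP(1,1,2,3).$$
Let $O$ be its point with $u=v=0$. The curve $x=0$ is $C_K$, so $p_1$ and $p_2$ define points
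$P_1,P_2\in X(K)$.

\begin{thm}\label{sharp}
Let $\alpha$ be the component of $P_1+P_2-2O$ in $A_0(X)_{\odd}$. Then $\alpha+O$ is not effective.
\end{thm}

\begin{proof}
Put $\varphi=(y-u^3)/(y+u^3)$, and let $\mathcal A=(t,\varphi)$ be the symbol algebra of degree $3$
over $K(X)$. On $X$ we have
\begin{equation}\label{norm}
(y-u^3)(y+u^3)=tx^3+v^6 .
\end{equation}
So $t$ is a cube in the function field of each component of the divisor of $\varphi$, and
$\mathcal A\in\Br(X)$ by purity. Evaluating $\mathcal A$, and taking the residue at $t=0$, gives a
homomorphism
$$\rho:CH_0(X)\longrightarrow\Br(K)[3]\longrightarrow\kappa^*/\kappa^{*3}.$$
We normalize the residue so that $(t,a)$ maps to the reduction of $a$ when $a$ is a unit. Then
$\rho(O)=1$, and since the target of $\rho$ is killed by $3$,
$$\rho(\alpha+O)=\varphi(p_1)\,\varphi(p_2).$$

Let $P=(u,v,x,y)$ be a $K$-point other than $O$. Scale it so that $u,v\in\kappa[[t]]$ are not both
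divisible by $t$. There are three cases.

If $x$ is not integral, neither is $y$. Then $\varphi(P)\equiv1 \pmod t$ and $\rho(P)=1$.

If $x$ is integral and $v$ is a unit, then $P$ reduces to a point $q\in C(\kappa)$. By \eqref{norm}
both $y\pm u^3$ are units, and $\rho(P)=\varphi(q)$.

If $x$ is integral and $t$ divides $v$, then $u$ is a unit and $y\equiv\pm u^3\pmod t$. Changing
the sign of $y$ inverts $\varphi$, so we may assume $y\equiv u^3$. The function $(tx^3+v^6)/u^6$ is a
norm from $K(X)(\sqrt[3]{t})$. By \eqref{norm} we get $\mathcal A=(t,(y+u^3)/u^3)$. So $\rho(P)$ is
the class of $2$, which is trivial.

\medskip

A rational map from $C\times C$ to a curve of genus $2$ factors through one of the two projections,
because nonconstant maps from $C$ to such a curve are rigid. Hence, for every $P\in X(K)$, the class
$\rho(P)$ is represented by a function of only one of the two factors.

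On $C$ we have $\varphi=\psi^2$ with $\psi=(y-u^3)/v^3$. The divisor of $\psi$ is $3(q_+-q_-)$, where
$q_\pm$ are the two points with $v=0$. As $q_+-q_-$ is not principal, $\varphi$ is not a cube in
$\C(C)$. So $\varphi(p_1)\varphi(p_2)$ is not a cube on a general fibre of either projection. It is
therefore different from $\rho(P)$ for every $P\in X(K)$, and $\alpha+O$ is not the class of a
rational point.
\end{proof}

\begin{thebibliography}{CTC}

\bibitem[AS]{AS} V. Alexeev and S. Schreieder,
{\it Two proofs of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces},
arXiv:2609.15930.

\bibitem[Ch]{Ch} K. Chandler,
{\it A brief proof of a maximal rank theorem for generic double points in projective space},
Trans. Amer. Math. Soc. {\bf 353} (2001).

\bibitem[CM]{CM} V. Chernousov and A. Merkurjev,
{\it Connectedness of classes of fields and zero-cycles on projective homogeneous varieties},
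Compos. Math. {\bf 142} (2006).

\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene,
{\it Z\'ero-cycles sur les surfaces de del Pezzo (Variations sur un th\`eme de Daniel Coray)},
Enseign. Math. {\bf 66} (2020).

\bibitem[CTC]{CTC} J.-L. Colliot-Th\'el\`ene and D. Coray,
{\it L'\'equivalence rationnelle sur les points ferm\'es des surfaces rationnelles fibr\'ees en
coniques}, Compositio Math. {\bf 39} (1979).

\bibitem[CTI]{CTI} J.-L. Colliot-Th\'el\`ene and F. Ischebeck,
{\it L'\'equivalence rationnelle sur les cycles de dimension z\'ero des vari\'et\'es alg\'ebriques
r\'eelles}, C. R. Acad. Sci. Paris {\bf 292} (1981).

\bibitem[C]{C} D. Coray, {\it Algebraic points on cubic hypersurfaces},
Acta Arith. {\bf 30} (1976).

\bibitem[F]{F} W. Fulton, {\it Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn,
{\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

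\bibitem[I]{I} V. A. Iskovskikh,
{\it Minimal models of rational surfaces over arbitrary fields},
Izv. Akad. Nauk SSSR Ser. Mat. {\bf 43} (1979).

\bibitem[K]{K} J. Koll\'ar, {\it Rationally connected varieties over local fields},
Ann. of Math. {\bf 150} (1999).

\bibitem[M]{M} Yu. I. Manin, {\it Cubic forms}, 2nd ed., North-Holland, 1986.

\bibitem[V]{V} C. Voisin,
{\it Rank $2$ vector bundles and degrees of points of del Pezzo surfaces}, arXiv:2509.17996.

\end{thebibliography}

\end{document}
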